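# Sharp estimates for parameters and characteristics of the confining SU(3)-gluonic field in an η′-meson

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Goncharov's model a meson is a square integrable solution of the Dirac equation in a Coulomb-like colour electric field and a linear colour magnetic field. The field parameters have so far been estimated by single numerical roots of equations based on an approximate separation of variables. We determine, up to its boundary, the whole set of parameters compatible with the mass, radius and two-photon width of an η′-meson, using the unseparated equation. This gives optimal lower bounds for the magnetic colour field strength and the gluon concentration. We also show that the published parameter sets do not solve the separated equations. They are replaced by explicit solutions which approach the same bounds.

## 1. Introduction

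In Refs. [1–3] Goncharov proposed to describe the relative motion of two quarks by the Dirac equation in an Abelian-like solution of the SU(3)-Yang-Mills equations. This solution depends on real constants $a_j,b_j,B_j$, to be extracted from experiment. The programme was carried out for pions, kaons and the η-meson [4, 5], for the η′-meson [6], and later for other hadrons [7]. For each flavour state of η′, Ref. [6] gives one numerical parameter set reproducing the mass and an estimated radius, and compares it with the width of $\eta'\to2\gamma$.

Two questions remained. First, there are more unknowns than conditions, so a single root does not show what the data require of the field. Second, the variables in the Dirac equation do not separate, and the wave functions used rest on an approximation of unknown error (see [1] and Appendix D of [3]).

The present paper settles the first question without that approximation. Let $M$ be the meson mass, $m_q$ the quark mass and $g$ the gauge coupling. We prove that the data require

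$$g^2b_j^2\ \ge\ (M-2m_q)^2-\frac{m_q^2}{4}+\frac{M^2}{4},\qquad j=1,2,3,$$

and that, when the inequalities are strict, the data can be reproduced for all $a_j,B_j$.

The necessity proof follows the weighted commutator method of Kato and of Froese and Herbst [8]. Modified dilation generators have been used before for potentials homogeneous of degree zero [9]. The related theorems for magnetic Dirac operators [10] assume a locally square integrable vector potential. That assumption fails here, so we give a full proof.

Sections 2 and 3 formulate the problem. Section 4 contains the main theorem and Section 5 treats the separated equations. Section 6 gives field strengths and concentrations, and Section 7 discusses the scope of the results. The analytic details are in Appendices A–C.

We put $\hbar=c=1$ and use $1\ {\rm GeV}^{-1}=0.197327$ fm and $1\ {\rm T}=0.69251\times10^{-15}\ {\rm GeV}^2$. The symbol $\|\cdot\|$ is the $L_2$-norm and $C$ denotes various positive constants. All numerical entries are evaluations of the closed formulae given in the text.

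## 2. Main relations

The colour components of the field are

$$\mathcal A_{jt}=-\frac{a_j}{r},\qquad \mathcal A_{j\varphi}=b_jr+B_j,\qquad \sum_{j=1}^3a_j=\sum_{j=1}^3b_j=\sum_{j=1}^3B_j=0. \tag{1}$$

We assume throughout that the linear term is present in every colour, $b_1b_2b_3\neq0$. With $\tau_i=\gamma^0\gamma^i$, the Hamiltonian (5) of [6] reads

$$H_j=\gamma^0\mu_0-i\tau_1\Big(\partial_r+\frac1r\Big)-\frac ir\tau_2\Big(\partial_\vartheta+\frac{\cot\vartheta}2\Big)+\tau_3\frac{-i\partial_\varphi-gB_j-gb_jr}{r\sin\vartheta}+\frac{ga_j}{r}. \tag{2}$$

The matrices $\gamma^0,\tau_1,\tau_2,\tau_3$ are Hermitian, anticommute, and have unit squares.

The field is defined off the $z$-axis [5]. A *wave function* is a triple $\Psi=(\Psi_j)$ such that $H_j\Psi_j=\omega\Psi_j$ off this axis and $\|\Psi_j\|^2=1/3$. As in [6], we take

$$\mu_0=m_q/2,\qquad \omega=M-2m_q,\qquad M=957.78\ {\rm MeV},\qquad g=3.91476,$$

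with $m_q=2.25,\ 5,\ 107.5$ MeV for the $\bar uu$-, $\bar dd$- and $\bar ss$-states. We write

$$p=\sqrt{\omega^2-\mu_0^2},\qquad k_*=\sqrt{p^2+M^2/4},\qquad k_j=gb_j,\qquad q_j=ga_j,$$

and omit $j$ when only one colour is considered.

### 2.1. Exact reduction to a half-plane

Let $\rho=r\sin\vartheta$, $z=r\cos\vartheta$ and $\Omega=\{(\rho,z):\rho>0\}$. Expand $\Psi_j$ in the modes

$$(2\pi\rho)^{-1/2}e^{im\varphi}e^{\vartheta\tau_1\tau_2/2}\phi(\rho,z),\qquad m\in\mathbb Z+\tfrac12 .$$

The norm of a mode is that of $\phi$ in $L_2(\Omega,d\rho\,dz)$. The Dirac equation becomes $h\phi=\omega\phi$, where

$$h=-i\tau_1\partial_z-i\tau_2\partial_\rho+\tau_3\frac w\rho+\gamma^0\mu_0+\frac qr,\qquad w=\kappa-kr,\qquad \kappa=m-gB. \tag{3}$$

### 2.2. The radial approximation

Refs. [1–6] use the ansatz $\Psi_j=r^{-1}(F_1\Phi,F_2\sigma_1\Phi)^T$. Here $\Phi$ is an eigenspinor of the Dirac operator on $\mathbb S^2$ with eigenvalue $\lambda$. After $\sigma_2\Phi/\sin\vartheta$ is replaced by $\Phi$, the vector $u=(F_1,iF_2)^T$ obeys

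$$u'=\Big(\mathcal M_0+\frac{\mathcal M_1}r\Big)u,\quad \mathcal M_0=\begin{pmatrix}k&\mu_0+\omega\\ \mu_0-\omega&-k\end{pmatrix},\quad \mathcal M_1=\begin{pmatrix}-\Lambda&-q\\ q&\Lambda\end{pmatrix}, \tag{4}$$

with $\Lambda=\lambda-gB$. This is the system (34) of [1], with the sign convention of [6] for $\omega$. Its bound states are $r^\alpha e^{-\beta r}$ times vector polynomials of degree $n$, where $\alpha=\sqrt{\Lambda^2-q^2}>0$ and $\beta=\sqrt{k^2-p^2}>0$.

## 3. Form factor, radius and two-photon width

The root-mean-square radius $R$ and the direction-averaged electric form factor are

$$R^2=\int r^2\,\Psi^\dagger\Psi\,d^3x,\qquad f(Q^2)=\int\frac{\sinh Qr}{Qr}\,\Psi^\dagger\Psi\,d^3x. \tag{5}$$

At $Q=iK$ the second expression is the Fourier transform used in [6]. For the two-photon width we keep the prescription of that paper,

$$\Gamma_{\gamma\gamma}=\tfrac14\pi\alpha_{em}^2M\,[Af(M^2)]^2=4.3\ {\rm keV}, \tag{6}$$

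where $A>0$ is an adjustable constant. Thus $Af(M^2)\approx0.328$. We understand (6) to include convergence of the integral $f(M^2)$.

For radial states with all $n_j=0$, formula (5) gives

$$f(M^2)=\sum_{j=1}^3\frac{\sinh(2\alpha_j\,{\rm artanh}\,x_j)}{6\alpha_jx_j(1-x_j^2)^{\alpha_j}},\qquad x_j=\frac M{2\beta_j}<1 .$$

Eq. (25) of [6] has the same restriction on $x_j$. However, it retains the trigonometric functions of the spacelike region, which must become hyperbolic on continuation to $Q^2>0$.

## 4. Estimates for parameters from the exact equation

**Theorem 1.** *(i) If a wave function exists, then $g|b_j|\ge p$ for every $j$. If also $f(M^2)<\infty$, then*

$$g|b_j|\ge k_*\quad(j=1,2,3),\qquad f(M^2)>\frac{\sinh MR}{MR}. \tag{7}$$

*(ii) Conversely, let $R>1/k_*$, let $f_0>\sinh(MR)/(MR)$, and let $g|b_j|>k_*$ for every $j$. Then for all $a_j,B_j$ there is a wave function with radius $R$ and $f(M^2)=f_0$.*

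The condition $R>1/k_*$ holds for all three flavours if $R\ge0.23$ fm. It therefore covers the range 0.40–0.45 fm adopted in [6].

The theorem rests on two statements about the operator (3), proved in Appendices A and B.

**Proposition 1.** *If $h\phi=\omega\phi$ in $\Omega$, $\phi\ne0$, and $e^{\sigma r}\phi\in L_2$ for some $\sigma\ge0$, then $k^2\ge p^2+\sigma^2$.*

**Proposition 2.** *Let $\sigma>0$, $k^2>p^2+\sigma^2$ and $|\kappa|>1/2$. Let $I\subset(0,\infty)$ be a compact interval on which $|\kappa-kr|<1/2$. Then $h\phi=\omega\phi$ has a sequence of normalized solutions with $\|e^{\sigma r}\phi\|$ bounded, whose probability outside any neighbourhood of the segment $\{\rho=0,\ z\in I\}$ tends to zero.*

*Proof of Theorem 1.* Put $S(r)=\sinh(Mr)/(Mr)$.

(i) Apply Proposition 1 to a nonzero mode of $\Psi_j$. The value $\sigma=0$ gives the first assertion. If $f(M^2)<\infty$, every $\sigma<M/2$ is allowed, so $|k_j|\ge k_*$. The last inequality in (7) is Jensen's, since $S$ is a strictly convex function of $r^2$.

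(ii) Fix a colour and choose $\sigma>M/2$ with $k^2>p^2+\sigma^2$. Consider the linear space of solutions of $H_j\Psi_j=\omega\Psi_j$ with $e^{\sigma r}\Psi_j\in L_2$. Let $\mathcal W$ be the set of pairs of expectation values $(\langle r^2\rangle,\langle S\rangle)$ over its unit vectors. By the Toeplitz–Hausdorff theorem, applied to two-dimensional subspaces, $\mathcal W$ is convex.

Take $r_0>1/|k|$ with $gB+kr_0\notin\mathbb Z$. Some half-integer $m$ gives $|\kappa-kr_0|<1/2$, and then $|\kappa|>1/2$. Apply Proposition 2 to shrinking intervals around $r_0$. The bound on $\|e^{\sigma r}\phi\|$ controls the tails of both expectation values uniformly, so $(r_0^2,S(r_0))$ belongs to $\overline{\mathcal W}$. The excluded values of $r_0$ are discrete, so this holds for all $r_0>1/|k|$.

The function $S$ is convex in $r^2$ and grows faster than $r^2$. Hence $(R^2,f_0)$ is interior to the convex hull of these points. A plane convex set contains the interior of its closure, so $(R^2,f_0)\in\mathcal W$. Taking such a solution in each colour, with norm $1/\sqrt3$, proves (ii). ∎

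The magnetic colour field strength depends on the $b_j$ only through

$$\mathsf b=\sqrt{b_1^2+b_1b_2+b_2^2}=\sqrt{\tfrac12(b_1^2+b_2^2+b_3^2)} .$$

**Corollary.** *Let $R>1/k_*$. The mass, the radius $R$ and the width (6) require*

$$\mathsf b\ge\mathsf b_*=\frac{\sqrt3\,k_*}{g},\qquad A<A_*=\Big(\frac{4\Gamma_{\gamma\gamma}}{\pi\alpha_{em}^2M}\Big)^{1/2}\frac{MR}{\sinh MR}. \tag{8}$$

*Every $\mathsf b>\mathsf b_*$ occurs together with every $A\in(0,A_*)$, so one value of $A$ can serve all three flavours. The mass alone requires $\mathsf b\ge\sqrt3\,p/g$.*

*Proof.* Two of the $b_j$, say $b_1$ and $b_2$, have the same sign. Hence $\mathsf b^2\ge3\min_jb_j^2$, with equality when $b_1=b_2$. Now apply Theorem 1. ∎

For $R\ge0.40$ fm we obtain $A<0.187$. The value $A\approx0.231$ of [6] is thus excluded at these radii once the form factor is correctly continued.

## 5. Estimates in the radial approximation

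### 5.1. States with $n_1=n_2=n_3=0$

The spectral formula of [6] follows by squaring the condition

$$k\Lambda-q\omega=(n+\alpha)\beta. \tag{9}$$

Squaring loses the sign in (9). Moreover, at $n=0$ a solution of (4) must also satisfy (Appendix C)

$$\omega\alpha-\beta q=-\mu_0\Lambda. \tag{10}$$

A restriction of this kind was noted in [1] for the purely Coulomb case, but it was not imposed in the fit of [6].

**Theorem 2.** *Let $\omega>\mu_0\ge0$, and let all three colour components solve (4) with $n_j=0$. Then $\mu_0>0$ and $R>1/(\sqrt6\,\mu_0)$.*

*Proof.* Since $\sum q_j=0$, some colour has $q\le0$. For this colour (10) gives

$$\omega\alpha+\beta|q|\le\mu_0|\Lambda|\le\mu_0(\alpha+|q|).$$

As $\omega>\mu_0$ and $\alpha>0$, it follows that $\beta<\mu_0$. This colour alone contributes $(2\alpha+1)(\alpha+1)/(6\beta^2)>1/(6\mu_0^2)$ to $R^2$. ∎

The resulting lower bounds on $R$ are about 72, 32 and 1.5 fm for $\bar uu$, $\bar dd$ and $\bar ss$. Consequently no row of Table 1 in [6] solves (4). For example, the second colour of its $\bar uu$-row has $k\Lambda-q\omega\approx-0.49$ GeV, whereas (9) requires $+0.49$ GeV. The theorem also excludes the $n_j=0$ fit for neutral kaons in [5].

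### 5.2. Explicit solutions

It suffices to give one colour $n=1$. For $k\ge k_*$ put

$$k_1=k_2=k,\quad k_3=-2k,\qquad (n_j)=(0,0,1),\qquad (\lambda_j)=(1,-1,-1).$$

Let $\beta=\sqrt{k^2-p^2}$ and $\beta_3=\sqrt{4k^2-p^2}$. Define $\Theta\in(0,\pi/2)$ by

$$\sin\Theta=\frac{k\omega+\mu_0\beta}{k^2+\mu_0^2},\qquad \cos\Theta=\frac{k\beta-\mu_0\omega}{k^2+\mu_0^2}.$$

For $y>0$ set

$$(\Lambda_j)=(0.95y,\ 0.05y,\ -1-y),\qquad (q_j)=(0.95,\ 0.05,\ -1)\,y\sin\Theta. \tag{11}$$

All three sum rules in (1) hold. The first two colours have $\alpha_j=\Lambda_j\cos\Theta$ and satisfy both (9) and (10). The ratio $0.95:0.05$ serves only to adjust the radius. For the third colour, (9) becomes

$$\beta_3\Big[1+\sqrt{(1+y)^2-y^2\sin^2\Theta}\Big]=2k(1+y)+\omega y\sin\Theta. \tag{12}$$

The left side is concave in $y$. It exceeds the right side at $y=0$ because $\beta_3>k$, and its asymptotic slope $\beta_3\cos\Theta$ is less than $2k$. So (12) has exactly one positive root, which is continuous in $k$ and is found from a quadratic equation. The radius then follows from (C.3). Table 1 gives the values at $k=k_*$.

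**Table 1.** The solutions (11)–(12) at $k=k_*$.

| State | $\sin\Theta$ | $y$ | $a_1$ | $a_2$ | $b_1=b_2$ (GeV) | $B_1$ | $B_2$ | $R$ (fm) |
|---|---|---|---|---|---|---|---|---|
| $\bar uu$ | 0.8941 | 1.1187 | 0.2427 | 0.0128 | 0.2725 | −0.0160 | −0.2697 | 0.402 |
| $\bar dd$ | 0.8936 | 1.1209 | 0.2431 | 0.0128 | 0.2713 | −0.0166 | −0.2698 | 0.403 |
| $\bar ss$ | 0.8719 | 1.2307 | 0.2604 | 0.0137 | 0.2253 | −0.0432 | −0.2712 | 0.447 |

**Theorem 3.** *Among the solutions of (4) with mass $M$ and radius between 0.40 and 0.45 fm which satisfy (6) for some $A$, the infimum of $\mathsf b$ equals $\mathsf b_*$ for each flavour. It is approached with $A$ common to the three flavours.*

*Proof.* For any $n_j$, the integral $f(M^2)$ converges exactly when all $\beta_j>M/2$, that is, when all $|k_j|>k_*$. Hence $\mathsf b>\mathsf b_*$.

Along the family (11) we have $\mathsf b=\sqrt3k/g$. By Table 1 and continuity, $R$ lies in the required interval for $k$ close to $k_*$. The value $f(M^2)$ is continuous for $k>k_*$ and tends to infinity as $k\downarrow k_*$. Every sufficiently small $A$ can therefore be matched in all three flavours, with $k\to k_*$ as $A\to0$. ∎

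## 6. Estimates of the magnetic colour field strength and gluon concentration

We use the definitions (26)–(27) of [6]:

$$H=\frac{\mathsf b}{r\sin\vartheta},\qquad n_{\rm lin}=\frac{H^2}{2\Gamma},$$

where $\Gamma=0.203$ MeV is the full width. The Corollary then gives, at every point,

$$H\ge\frac{\sqrt3\,k_*}{g\,r\sin\vartheta},\qquad n_{\rm lin}\ge\frac{3k_*^2}{2\Gamma g^2r^2\sin^2\vartheta}. \tag{13}$$

Neither constant can be increased.

**Table 2.** Lower bounds. The last two columns refer to $r=1$ fm and $\vartheta=\pi/2$.

| State | $k_*$ (GeV) | $\mathsf b$ from the mass alone (GeV) | $\mathsf b_*$ (GeV) | Induction (T) | $n_{\rm lin}$ (m$^{-3}$) |
|---|---|---|---|---|---|
| $\bar uu$ | 1.0668 | 0.422 | 0.472 | $1.34\times10^{14}$ | $2.78\times10^{48}$ |
| $\bar dd$ | 1.0619 | 0.419 | 0.470 | $1.34\times10^{14}$ | $2.76\times10^{48}$ |
| $\bar ss$ | 0.8821 | 0.328 | 0.390 | $1.11\times10^{14}$ | $1.90\times10^{48}$ |

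The parameter sets of [6] have $\mathsf b=0.536,\ 0.489,\ 0.514$ GeV. The order of magnitude of $H$ found there is therefore confirmed as a lower bound.

The concentrations tabulated in [6] are not directly comparable with Table 2. For the $\bar uu$-state at 1 fm, that paper's formulae and parameters give $n_{\rm lin}\approx3.6\times10^{48}\ {\rm m}^{-3}$, while its table lists $9.2\times10^{49}\ {\rm m}^{-3}$. The ratio equals the conversion factor $(1\ {\rm fm}\cdot1\ {\rm GeV})^2\approx25.7$.

## 7. Discussion and concluding remarks

### 7.1. Discussion

The solutions in Theorem 1(ii) are square integrable, as the model demands, but need not be bounded near the $z$-axis. They exist because the effective flux $w=\kappa-kr$ passes through the interval $|w|<1/2$. For a flux line in this range the Dirac operator is known to require a boundary condition [11].

Thus square integrability alone does not quantize the mass in the exact problem. A boundary condition on the axis would be an addition to the model, and could reduce the admissible set of parameters. The lower bounds (7), (8) and (13) hold for every such condition, because their proof uses none.

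### 7.2. Concluding remarks

In the exact problem, the data bound the linear magnetic field from below and leave the Coulomb-like field unrestricted. The sharp constant is the same for the exact and the separated equations. We have not decided the boundary case $g|b_j|=k_*$ for the exact equation.

All the results are statements within the model (1)–(2). The term $M^2/4$ in $k_*^2$ depends on the prescription (6), whereas the bound $g|b_j|\ge p$ does not. The proofs in Section 4 apply to any meson with $\omega>\mu_0$.

## Appendix A. Proof of Proposition 1

### A.1. The squared equation

Put $h_0=h-q/r$ and $W=w/\rho$. Then

$$h_0^2=-\Delta+W^2+\mu_0^2+\Sigma,\qquad \Sigma=-i(\tau_1\partial_zW+\tau_2\partial_\rho W)\tau_3, \tag{A.1}$$

where $\Delta=\partial_\rho^2+\partial_z^2$ and $\Sigma$ is Hermitian with norm $|\nabla W|$. Applying $h_0$ to $h_0\phi=(\omega-q/r)\phi$ gives

$$(P+V_2)\phi=0,\qquad P=-\Delta+V_0+V_1-\mathcal E,\qquad \mathcal E=p^2-k^2,$$

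$$V_0=\frac{k^2z^2}{\rho^2},\qquad V_1=\frac{\kappa^2-2\kappa kr}{\rho^2}+\Sigma+\frac{2\omega q}r-\frac{q^2}{r^2}.$$

The matrix $V_2$ is anti-Hermitian with norm $|q|/r^2$. By ellipticity, $\phi$ is real analytic in $\Omega$.

For $1/2<c<1$ let $X=\rho\partial_\rho+cz\partial_z$ and $\delta=1-c$. The matrix $V_1$ is a sum of constant matrices times monomials in $\rho,z,r$, each of size $O(r/\rho^2)$ for $r\ge1$. The operator $X$ multiplies each monomial by a bounded function. Since $k^2r^2/\rho^2=k^2+V_0$ and $k\ne0$,

$$XV_0=-2\delta V_0,\qquad |V_1|+|XV_1|\le C(1+V_0)/r\quad(r\ge1). \tag{A.2}$$

In particular there is an $r_1$ such that $V_0+V_1\ge V_0/2-C/r\ge3/\rho^2-C'$ for $r>r_1$.

### A.2. Behaviour near the axis and at infinity

**Lemma 1.** *Let $\phi\in L_2$ be a solution. Then $\rho^{-2}\phi$ and $\rho^{-1}\nabla\phi$ are square integrable on every shell $r'\le r\le r''$ with $r'>r_1$. For every real Lipschitz function $\zeta$ supported in such a shell,*

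$$\|\nabla(\zeta\phi)\|^2\le\int\big(|\nabla\zeta|^2+(\mathcal E+C/r)\zeta^2\big)|\phi|^2. \tag{A.3}$$

*Proof.* For real Lipschitz $\eta$ with compact support in $\Omega$, integration by parts gives

$$\|\nabla(\eta\phi)\|^2+\int\eta^2\phi^\dagger(V_0+V_1-\mathcal E)\phi=\int|\nabla\eta|^2|\phi|^2. \tag{A.4}$$

Take $\eta=\zeta\eta_\varepsilon$, where $\eta_\varepsilon=\min(\rho^{-l},\rho/\varepsilon)$ and $l=0$ or $1$. This function is $O(\rho)$ at the axis, so cutting it off there leaves its gradient uniformly bounded. Dominated convergence and Fatou's lemma then give (A.4) for it, with $\le$ in place of $=$.

Since $|\eta_\varepsilon'|\le\eta_\varepsilon/\rho$, we have $|\nabla\eta|^2\le2\eta^2/\rho^2+2\eta_\varepsilon^2|\nabla\zeta|^2$. The first term is absorbed by $3/\rho^2$, which leaves

$$\|\nabla(\eta\phi)\|^2+\|\eta\phi/\rho\|^2\le C\int(\zeta^2+|\nabla\zeta|^2)\rho^{-2l}|\phi|^2 .$$

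Let $\varepsilon\to0$, first for $l=0$ and then for $l=1$. This proves the integrability. Now (A.4) extends to $\eta=\zeta$, and (A.3) follows. ∎

Inequality (A.3) has two consequences, obtained by removing a cutoff at infinity.

- If $F$ is Lipschitz and $e^F\phi\in L_2$, then $e^F\nabla\phi$ is square integrable on $r>r_1+1$.
- If $\mathcal E+\sigma^2<0$, then, with $C$ independent of $\phi$,

$$\|e^{\sigma r}\phi\|\le C\|\phi\|. \tag{A.5}$$

For (A.5), which is Agmon's estimate [12], take $\zeta=\chi e^{\sigma\min(r,L)}$ and let $L\to\infty$. Here $\chi$ rises from 0 to 1 at a radius beyond which $\mathcal E+\sigma^2+C/r$ stays below a negative constant.

### A.3. A weighted inequality

Suppose, contrary to Proposition 1, that $\mathcal E+\sigma^2>0$. Choose $c$ so that $\mathcal E+c\sigma^2>0$. For $s\ge\sigma$, $0<\eta\le1$ and $\varepsilon>0$ put

$$t=\sqrt{\rho^2+cz^2},\qquad F=st+\frac{\eta t}{1+\varepsilon t},\qquad G=\frac{F'(t)}t,\qquad \mathcal D=X+\frac{1+c}2 .$$

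The operator $\mathcal D$ is antisymmetric, and

$$e^FPe^{-F}=P-|\nabla F|^2+2G\mathcal D+(XG).$$

For $u\in C_0^\infty(\Omega)$, integration by parts yields

$${\rm Re}\langle e^FPe^{-F}u,(2\mathcal D-\delta)u\rangle=(2-\delta)\|\partial_\rho u\|^2+(2c-\delta)\|\partial_zu\|^2+4\|G^{1/2}\mathcal Du\|^2+\langle Uu,u\rangle, \tag{A.6}$$

$$U=\delta(V_0+\mathcal E+|\nabla F|^2)+X|\nabla F|^2-X^2G-XV_1-\delta V_1 .$$

To estimate $U$, put $v=|\nabla t|^2$. Then

$$c\le v\le1,\qquad Xt=tv,\qquad Xv=2c\delta^2\rho^2z^2/t^4\in[0,1].$$

Also $s\le F'\le s+\eta$, $-\eta/2\le tF''\le0$ and $|t^2F'''|\le\eta$. Therefore

$$|\nabla F|^2\ge cs^2,\qquad X|\nabla F|^2=2v^2tF'F''+F'^2Xv\ge-\eta(s+1),\qquad |X^2G|\le C(1+s)/r .$$

Together with (A.2), these give

$$U\ge\delta V_0+\delta(\mathcal E+cs^2)-\eta(1+s)-C(1+s+V_0)/r .$$

The ratio $(\mathcal E+cs^2)/(1+s)$ has a positive lower bound on $s\ge\sigma$. So we may fix a small $\eta$ and a large $r_2>r_1$, both independent of $s$ and $\varepsilon$, such that $U$ exceeds a positive constant for $r>r_2$.

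We have $2c-\delta>1/2$ and $|(2\mathcal D-\delta)u|\le2r|\nabla u|+2|u|$. Hence (A.6) implies $\|u\|\le C\|re^FPe^{-F}u\|$ for $u$ supported in $r>r_2$. Since $r|V_2|\to0$, after enlarging $r_2$ we obtain

$$\|e^F\psi\|\le C\|re^F(P+V_2)\psi\|,\qquad \psi\in C_0^\infty(\Omega\cap\{r>r_2\}), \tag{A.7}$$

with $C$ independent of $s$ and $\varepsilon$.

### A.4. End of the proof

Put $t_0=r_2+2$. Let $\chi(t)$ be smooth, equal to 0 for $t<t_0-1$ and to 1 for $t>t_0$. Assume $e^{st}\phi\in L_2$, which is true for $s=\sigma$ because $t\le r$.

Then (A.7) extends to $\psi=\chi\phi$, because both of the required cutoffs can be removed:

- A cutoff at the axis produces errors bounded by $C(\rho^{-2}|\phi|+\rho^{-1}|\nabla\phi|)$ on shrinking sets. They tend to zero by Lemma 1.
- A cutoff at $r\sim L$ produces errors bounded by $C_\varepsilon e^{st}(|\phi|+|\nabla\phi|)$ on $r>L$. They tend to zero by the first consequence of (A.3).

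Now $(P+V_2)\chi\phi=-[\Delta,\chi]\phi$ is square integrable and supported in $t\le t_0$. Letting $\varepsilon\to0$ gives

$$\|e^{(s+\eta)t}\chi\phi\|\le Ce^{(s+\eta)t_0},$$

with $C$ independent of $s$. By induction this holds for all $s=\sigma+l\eta$, $l=0,1,2,\dots$. Letting $l\to\infty$ shows that $\phi=0$ for $t>t_0$. By analyticity $\phi\equiv0$, a contradiction. ∎

## Appendix B. Proof of Proposition 2

### B.1. An estimate up to the axis

**Lemma 2.** *If $|\kappa|>1/2$, then $\|\rho^{-1/2}\psi\|\le C(\|h\psi\|+\|\psi\|)$ for all $\psi\in C_0^\infty(\Omega)$.*

*Proof.* Put $Z=|k|+1$. Expanding $\|(\partial_\rho-\frac1{2\rho}+Z)\psi\|^2\ge0$ gives

$$\|\partial_\rho\psi\|^2\ge\int\Big(\frac1{4\rho^2}+\frac Z\rho-Z^2\Big)|\psi|^2 .$$

Combine this with (A.1) and $|\nabla W|\le|w|/\rho^2+|k|/\rho$. The result is

$$\|h_0\psi\|^2+Z^2\|\psi\|^2\ge\|\rho^{-1/2}\psi\|^2+\big\|(|w|-\tfrac12)\psi/\rho\big\|^2. \tag{B.1}$$

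This proves the lemma away from the origin, where $q/r$ is bounded. By a partition of unity, it remains to treat $\psi$ supported in $r<r_3$ for a small $r_3<1$.

There $|w|-1/2$ has a positive lower bound. For $0<\nu<1/2$, applying (B.1) to $r^\nu\psi$ gives

$$\|r^\nu\psi/\rho\|\le C(\|r^\nu h\psi\|+\|r^{\nu-1}\psi\|). \tag{B.2}$$

Let $h_1$ be $h$ with $k=\mu_0=0$. On the functions $r^{1/2}e^{\vartheta\tau_1\tau_2/2}\psi$, with measure $dr\,d\vartheta$, it acts as

$$-\frac{i\tau_1}r\,(r\partial_r+\mathcal K+iq\tau_1),\qquad \mathcal K=\tau_1\tau_2\partial_\vartheta+\frac{i\kappa\,\tau_1\tau_3}{\sin\vartheta}.$$

The operator $\mathcal K$ anticommutes with $\tau_1$. It is essentially self-adjoint on $C_0^\infty(0,\pi)$, because its solutions behave as $(\sin\vartheta)^{\pm\kappa}$ at the endpoints and $|\kappa|>1/2$. Its spectrum is discrete, because Hardy's inequality $\|u'\|\ge\frac12\|u/\sin\vartheta\|$ gives

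$$\|\mathcal Ku\|^2\ge\|u'\|^2+(\kappa^2-|\kappa|)\|u/\sin\vartheta\|^2\ge C^{-1}\|u'\|^2 .$$

On the spectral subspace of $\mathcal K$ for the eigenvalues $\pm\lambda$,

$$(\zeta+\mathcal K+iq\tau_1)^{-1}=\frac{\zeta-\mathcal K-iq\tau_1}{\zeta^2-\lambda^2+q^2}.$$

Choose $\nu$ so that $1/2-\nu$ differs from all the numbers $\sqrt{\lambda^2-q^2}$. These inverses are then bounded uniformly in $\lambda$ and in $\zeta$ on the line ${\rm Re}\,\zeta=1/2-\nu$. Plancherel's theorem in the variable $\ln r$ gives

$$\|r^{\nu-1}\psi\|\le C\|r^\nu h_1\psi\|\le C\|r^\nu h\psi\|+Cr_3\|r^\nu\psi/\rho\| ,$$

where we used $|h-h_1|\le Cr/\rho$. For small $r_3$, substitution into (B.2) yields $\|r^\nu\psi/\rho\|\le C\|h\psi\|$. Finally, $r^\nu/\rho\ge\rho^{-1/2}$ for $r<1$. ∎

### B.2. Closed range

Let $T$ be the closure of $h-\omega$ defined on $C_0^\infty(\Omega)$. By Lemma 2, interior ellipticity and Rellich's theorem, restriction to $r<L$ is a compact map from the domain of $T$, with the graph norm, to $L_2$.

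For $\psi$ supported in $r>L/2$, relations (A.1) and (A.2) give

$$\|h_0\psi\|^2\ge(k^2+\mu_0^2-C/L)\|\psi\|^2 .$$

Since $k^2+\mu_0^2>\omega^2$, a partition of unity gives, for large $L$ and all $\psi$ in the domain,

$$\|\psi\|\le C(\|T\psi\|+\|\psi\|_{L_2(r<L)}).$$

The last term is compact, so $T$ has a finite-dimensional kernel and closed range. Using Lemma 2 again,

$$\|\rho^{-1/2}\psi\|\le C\|T\psi\|\qquad\text{for }\psi\perp\ker T. \tag{B.3}$$

The orthogonal complement of the range of $T$ is exactly the space of square integrable solutions of $h\phi=\omega\phi$.

### B.3. Concentrating solutions

Choose a unit spinor $e$ with $i\tau_2\tau_3e=e$. With the Macdonald functions $K_\nu$ put

$$u(y,w)=\sqrt y\,\big[K_{w+1/2}(y)\,e+K_{w-1/2}(y)\,i\tau_2\tau_1e\big].$$

Their recurrence relations give

$$(\tau_1-i\tau_2\partial_y+\tau_3w/y)\,u=0. \tag{B.4}$$

For $|w|<1/2$, the functions $u$ and $\partial_wu$ are square integrable with weight $1+y$, locally uniformly in $w$. Indeed, they are $O(y^{-|w|}|\ln y|)$ at zero and decay exponentially at infinity.

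Take a nonzero $\chi\in C_0^\infty(I)$ and define

$$\psi_\xi=\xi^{1/2}\chi(z)e^{i\xi z}u(\xi\rho,\kappa-kz).$$

Its norm does not depend on $\xi$, and we normalize it to 1. As $\xi\to\infty$ it concentrates on the segment $\{\rho=0,\ z\in I\}$.

In $(h-\omega)\psi_\xi$ the terms of order $\xi$ cancel by (B.4). The remaining terms are bounded multiples of $\xi^{1/2}u$ and $\xi^{1/2}\partial_wu$, since $|r-z|\le\rho$ on the support. Hence

$$\|\rho^{1/2}(h-\omega)\psi_\xi\|\le C\xi^{-1/2}.$$

For $\psi\perp\ker T$ in the domain of $T$, (B.3) now gives

$$|\langle\psi_\xi,T\psi\rangle|=|\langle(h-\omega)\psi_\xi,\psi\rangle|\le C\xi^{-1/2}\|T\psi\| .$$

So the projection of $\psi_\xi$ on the range of $T$ tends to zero. Subtracting it and normalizing gives exact solutions $\phi_\xi$ with $\|\phi_\xi-\psi_\xi\|\to0$. The uniform weighted bound is (A.5). ∎

## Appendix C. Radial parts

After a constant rotation, (4) is the radial Dirac system with vector and scalar Coulomb potentials, solved in [13]. We record its solution in a form which keeps track of signs.

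Put $D=\sqrt{k^2+\mu_0^2}$, $k+i\mu_0=De^{i\chi}$ and $\beta+i\omega=De^{i\theta}$. The unit vectors

$$e_+=\Big(\cos\frac{\chi-\theta}2,\ \sin\frac{\chi-\theta}2\Big)^T,\qquad e_-=\Big(-\sin\frac{\chi+\theta}2,\ \cos\frac{\chi+\theta}2\Big)^T$$

satisfy $\mathcal M_0e_\pm=\pm\beta e_\pm$ and $e_+\cdot e_-=-\omega/D$. Direct multiplication gives

$$\mathcal M_1e_-=Ne_-+t_+e_+,\qquad \mathcal M_1e_+=-t_-e_--Ne_+,$$

$$N=\frac{k\Lambda-q\omega}\beta,\qquad t_\pm=\frac{Y\pm\mu_0\Lambda}D,\qquad Y=N\omega-q\beta. \tag{C.1}$$

From $\mathcal M_1^2=\alpha^2$ it follows that $t_+t_-=N^2-\alpha^2$.

For $n=0$ the solution must be proportional to $r^\alpha e^{-\beta r}e_-$. It solves (4) if and only if $N=\alpha$ and $t_+=0$. These are the conditions (9) and (10).

For $n\ge1$ let $N=n+\alpha$, $d=\sqrt{n(n+2\alpha)}$ and $x=2\beta r$. Let $\ell_n$ be the function $x^\alpha e^{-x/2}L_n^{2\alpha}(x)$, normalized in $L_2(dx)$. The Laguerre identities

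$$x\ell_n'=(N-x/2)\ell_n-d\,\ell_{n-1},\qquad x\ell_{n-1}'=(x/2-N)\ell_{n-1}+d\,\ell_n$$

show that $u=d\,\ell_ne_-+t_+\ell_{n-1}e_+$ solves (4). Its normalized density in $x$ is

$$\frac{Y-\mu_0\Lambda}{2Y}\,\ell_n^2+\frac{Y+\mu_0\Lambda}{2Y}\,\ell_{n-1}^2-\frac{d\,\omega}Y\,\ell_n\ell_{n-1}. \tag{C.2}$$

By the three-term recurrence, the integrals of $x^2\ell_n^2$ and $x^2\ell_{n-1}^2$ equal $4N^2+2d^2+2\pm6N$, respectively. The integral of $x^2\ell_n\ell_{n-1}$ equals $-4Nd$. Therefore

$$R^2=\sum_{j=1}^3\frac1{12\beta_j^2}\left[4N_j^2+2d_j^2+2+\frac{N_j(4d_j^2\omega-6\mu_0\Lambda_j)}{Y_j}\right]. \tag{C.3}$$

For $n_j=0$ the bracket is $(2\alpha_j+1)(2\alpha_j+2)$, in agreement with Eq. (16) of [6].
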